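# Quantization of String Topology and the Anomaly of Imbedded Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Fröhlich and Pedrini proposed that the string topology of an even-dimensional manifold $M$ be quantized by the homology of the space of imbedded strings in $M\times I$. It is proved that the proposal succeeds, for every oriented $M$ and to all orders in $\hbar$, when the strings are only required to be disjoint from one another. Imbedded strings are shown to have an anomaly, which is carried by the triple points of their projections. For $M$ closed and simply connected, the reduced string homology classes represented by imbedded strings form a finite-dimensional space if and only if the rational cohomology ring of $M$ has one generator. In particular, imbedded strings do not quantize the string topology of even-dimensional spheres and projective spaces.

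## 1 Introduction

In this paper we investigate whether the string bracket of Chas and Sullivan [4] can be quantized by links. Throughout, $M$ is a connected, oriented, smooth manifold without boundary, of even dimension $d\ge2$. The letter $I$ denotes an open interval, and coefficients are rational.

The string homology $\mathcal H=H^{S^1}_*(LM)$ is a graded Lie algebra with a bracket of degree $2-d$, so $S(\mathcal H)$ is a Poisson algebra. Cattaneo, Fröhlich and Pedrini [3] mapped it, by generalized Wilson loops, to the observables of a field theory of Chern–Simons type. In [3, §8.3] they asked how it may be quantized. They argued from the path integral that the answer should lie in the homology of the space of imbedded strings in $M\times I$. This homology should be an associative algebra whose commutator reduces to the bracket of the projected strings.

For $d=2$, in homological degree zero, this picture is due to Turaev [21] and Hoste–Przytycki [13]. Andersen, Mattes and Reshetikhin [1] gave its universal form for surfaces with boundary. Kaiser [14] related string topology to skein modules of 3-manifolds. In higher dimensions, derived mapping stacks have been quantized by algebraic methods [2, 7]. These methods do not say which classes are carried by links.

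We first fix the objects. Let $\mathcal A$ be the homology of the space of unordered, unparametrized, oriented loops in $M\times I$ with pairwise disjoint images. Each loop may cross itself. Let $\mathcal A^{\rm imb}$ be the corresponding homology for imbedded loops. Both are associative algebras, the product placing the left factor above the right one. Projection to $M$ gives homomorphisms
$$\mathcal A^{\rm imb}\longrightarrow\mathcal A\xrightarrow{\ \rm pr\ }S(\mathcal H).$$
Give $\hbar$ the degree $d-2$, and put
$$U_\hbar(\mathcal H)=T(\mathcal H)[\hbar]\big/\big(ab-(-1)^{|a||b|}ba-\hbar\{a;b\}\big).$$
By the Poincaré–Birkhoff–Witt theorem this is a deformation quantization of $S(\mathcal H)$.

**Theorem 1.** *There is a degree-preserving algebra homomorphism $Z:\mathcal A\to U_\hbar(\mathcal H)$ with $Z\equiv{\rm pr}\pmod\hbar$. It is natural for orientation-preserving open imbeddings, and its $\mathbb Q[\hbar]$-linear extension is surjective.*

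No assumption is made on compactness or on the fundamental group. The map $Z$ is a time-ordered product in which the order is decided separately at each crossing.

The restriction of $Z$ to $\mathcal A^{\rm imb}$ has the commutator property requested in [3]. To obtain a quantization from imbedded strings, one must also know that every classical class is the projection of a quantum one. Let $\mathcal E\subset\mathcal H$ be the image of $H^{S^1}_*({\rm Emb}(S^1,M\times I))$. Then ${\rm pr}(\mathcal A^{\rm imb})=S(\mathcal E)$, so the question is whether $\mathcal E=\mathcal H$. A single generic loop always lifts to a knot. For families there is an obstruction.

Let $\Lambda_3$ be the space of triples of loops with a common base point. It has the self-maps
$$\theta(\ell_1,\ell_2,\ell_3)=(\ell_2,\ell_3,\ell_1),\qquad \varphi(\ell_1,\ell_2,\ell_3)=(\ell_2\ell_1,\ \ell_1^{-1}\ell_3,\ \ell_1).\tag{1}$$
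We call $\beta\in H^*(\Lambda_3)$ *balanced* if $\theta^*\beta=\varphi^*\beta=\beta$ and $\beta$ vanishes on each of the three subspaces where one loop is constant. Integration over triple self-intersections turns $\beta$ into a class $\tau\beta\in H^{*+2d-2}(LM)$. Let $\mathsf m:\mathcal H_i\to H_{i+1}(LM)$ be the map that marks a point on a string in all possible ways.

**Theorem 2.** *If $\beta$ is balanced and $a\in\mathcal E$, then $\langle\tau\beta,\mathsf m a\rangle=0$.*

Let $\bar{\mathcal H}$ be the quotient of $\mathcal H$ by the central ideal $H_*(BS^1)$ of strings sitting at one point. Let $\bar{\mathcal E}$ be the image of $\mathcal E$ in it. Our main result is the following dichotomy.

**Theorem 3.** *Let $M$ be closed and simply connected.*

*(a) If $H^*(M)=\mathbb Q[x]/(x^{n+1})$, then $\dim\bar{\mathcal E}\le3n$, whereas $\bar{\mathcal H}$ is infinite-dimensional.*

*(b) If $H^*(M)$ needs at least two generators, then $\mathcal E$ contains the image of $H_*(\Omega M)$, and $\bar{\mathcal E}$ is infinite-dimensional.*

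In case (a), the classical limit of $\mathcal A^{\rm imb}$ in $S(\bar{\mathcal H})$ is an exterior algebra of dimension at most $2^{3n}$. Hence no quantization of $S(\mathcal H)$ is generated by imbedded links with their projections as classical limits. The same failure occurs for some non-compact manifolds. On the other hand, imbedded strings do quantize $S(\bar{\mathcal H})$ when $M$ is non-compact and homotopy equivalent to a simply connected wedge of spheres. Both facts are proved in Section 7.

The operation $\tau$ refines the iterated product of Goresky and Hingston [9]. Hingston and Wahl [12] used iterates of the dual coproduct to detect self-intersections in $M$. The point of Theorem 2 is that part of this operation obstructs imbeddings even when one more dimension is available. Its proof uses the signed count of interlaced crossings that relates the Casson invariant to Arnold's invariants of plane curves [15, 18]. Vassiliev [22] exhibited a family of loops in $S^2\times S^1$ that is obstructed at first order from being a family of knots. The problem of lifting one given map to an imbedding has its own literature; see [17].

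Section 2 fixes conventions. Theorem 1 is proved in Sections 3 and 4, Theorem 2 in Section 5, and Theorem 3 in Sections 6 and 7.

## 2 Families of strings

In this section we describe the cycles on which all constructions are performed.

Let $\mathrm{Lk}_k$ be the space of $k$-tuples of smooth loops in $M\times I$ with pairwise disjoint images. The precise definition of $\mathcal A$ is
$$\mathcal A=\bigoplus_{k\ge0}H_*^{T^k}(\mathrm{Lk}_k)_{S_k},$$
where the torus $T^k$ rotates the loops. The definition of $\mathcal A^{\rm imb}$ is the same, with imbedded loops.

A *family* consists of a closed oriented manifold $B$, principal circle bundles $E_i\to B$ indexed by a finite set $V$, and smooth maps
$$(\gamma_i,h_i):E_i\longrightarrow M\times I.$$
In each fibre the maps must have disjoint images, or form an imbedding, as the case requires. We call $h_i$ the *height*.

For any space $X$, oriented bordism satisfies $\Omega_*(X)\otimes_{\Omega_*}\mathbb Q\cong H_*(X)$. Families therefore span homology. An additive bordism invariant of families descends to homology provided that it vanishes on families pulled back along $B\times B'\to B$ with $\dim B'>0$.

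We recall the string bracket [4, 5]. Given a cycle of pairs of strings, one passes to the torus bundle of pairs of marked points. One then intersects with the diagonal of $M\times M$ and concatenates the two loops. The intersection is defined by the Thom class. For a transverse, piecewise smooth cycle it is the oriented preimage. We orient the torus by the order of the two strings.

**Lemma 2.1.** ${\rm pr}(\mathcal A^{\rm imb})=S(\mathcal E)$.

*Proof.* Stacking families of knots gives the inclusion $\supset$. Conversely, an imbedded family has a class in $\mathcal H^{\otimes V}$. Contract all factors but one with cohomology classes. The result is the image of a homology class of $B$ under a family of knots, so it lies in $\mathcal E$. Hence the class lies in $\mathcal E^{\otimes V}$. $\square$

## 3 Forests and ordered products

In this section we construct the numerical weights that enter the formula for $Z$.

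Let $\mathcal F(V)$ be the vector space spanned by forests with vertex set $V$ and directed edges, where reversing an edge changes the sign. Sums over forests use one choice of directions for each underlying forest. For forests on disjoint sets $V,V'$, put
$$FF'=F\sqcup F',\qquad \{F;F'\}=\sum_{i\in V,\ j\in V'}F\sqcup F'\sqcup(i\to j).$$
Antisymmetry and the Leibniz rule are immediate. In the Jacobi sum each forest occurs twice, with opposite signs.

A multilinear Poisson polynomial $P$ in variables $x_i$, $i\in V$, can thus be evaluated on one-vertex forests. We denote by $c_F(P)$ the coefficient of $F$ in the result. This is the pairing of graphs and trees studied in [19].

We say that forests $F_1,F_2,F_3$ form a *triangle* if they agree except for the respective pairs of edges
$$(i\to j,\ j\to l),\qquad(j\to l,\ l\to i),\qquad(l\to i,\ i\to j).$$

**Lemma 3.1.** *For every triangle, $c_{F_1}(P)+c_{F_2}(P)+c_{F_3}(P)=0$.*

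*Proof.* We may assume that $P$ is a composite of binary products and brackets. A bracket adds exactly one edge between its two arguments, and a product adds none. By cyclic symmetry, assume that $x_i$ and $x_j$ are combined before $x_l$ joins them. Then $c_{F_2}(P)=0$. The forests $F_1$ and $F_3$ have opposite coefficients, because their edges at $l$ join the same two arguments in opposite directions. $\square$

For a graded Lie algebra $\mathfrak g$, symmetrization identifies $U_\hbar(\mathfrak g)$ with $S(\mathfrak g)[\hbar]$. The resulting product $*$ is that of Gutt [10]. The product of two monomials is given by a universal multilinear Poisson polynomial in their factors, with one power of $\hbar$ for each bracket. For a total order $\sigma$ on $V$, let $\Pi_\sigma$ be the Poisson polynomial expressing the $*$-product of the $x_i$ in this order.

**Lemma 3.2.** *The coefficient $c_F(\Pi_\sigma)$ depends only on how $\sigma$ orders the two ends of each edge of $F$.*

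*Proof.* Two orders that agree on the edges are linear extensions of the same partial order. They are therefore connected by transpositions of consecutive elements $i,j$ that are not joined in $F$. Such a transposition changes $\Pi_\sigma$ by $\pm\hbar(\cdots*\{x_i;x_j\}*\cdots)$. Every forest in this expression has an edge between $i$ and $j$, so $F$ does not occur. $\square$

## 4 An algebra homomorphism from $\mathcal A$ to $U_\hbar(\mathcal H)$

In this section we prove Theorem 1. The proof has six steps.

**Step 1: crossing manifolds.** Fix a family and a forest $F$ on $V$. Let $E_F\to B$ be the torus bundle that records, for each edge $i\to j$, a marked point of $E_i$ and a marked point of $E_j$. Let $B_F\subset E_F$ be the locus where the two points of each edge have the same image in $M$.

We call the family *generic* if these equations are transverse for every $F$, and remain transverse on every locus where some marked points on the same circle coincide.

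To achieve this, choose a finite-dimensional family of diffeomorphisms $g_v$ of $M$ with $g_0={\rm id}$, such that $v\mapsto g_v(x)$ is a submersion near $0$ for all $x$ in the images of the $\gamma_i$. Replace $\gamma_i$ by $g_{v_i}\gamma_i$. Root each tree of $F$, and associate with each edge the parameter $v_i$ of its end farther from the root. In these parameters the derivative of the equations is block triangular, with surjective diagonal blocks. Hence almost all small $(v_i)$ give a generic family.

This perturbation preserves disjointness and preserves products of families. With a cut-off function it also applies to bordisms relative to their boundary.

We orient $B_F$ by the orientation of $B$, the ordered pair of circles of each edge, and the coorientation of the diagonal. Since $d$ is even, the order of the edges is irrelevant, and reversing an edge reverses the orientation.

**Step 2: reconnection.** A *chamber* of $B_F$ is specified by a cyclic order of the marked points on each circle. We allow the gaps between consecutive points to be zero. Each chamber is then a compact manifold with corners.

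At a point of a chamber, reconnect the circles at every edge of $F$, respecting orientations. The vertex sets of the trees of $F$ form a partition $\pi$ of $V$. Each block $A$ gives one circle of length $|A|$, which we rescale to length one. It maps continuously to $M$.

We glue the chambers of all forests with partition $\pi$, identifying points over the same point of $B$ when they give the same reconnected circles. More precisely, a parametrized reconnected circle is a measurable map $S^1\to\bigsqcup E_i$. The tuples of such maps that occur form a compact space in the topology of convergence in measure, and the torus $T^\pi$ acts freely on it. Its quotient $Q_\pi$ thus carries a continuous family of strings indexed by $\pi$. Faces of chambers are identified in $Q_\pi$ by diffeomorphisms, so we may triangulate all chambers compatibly.

**Step 3: cycles.** A face of codimension one occurs when two marked points on a circle $j$ collide. Let $i$ and $l$ be the other ends of the two edges. The strands $i,j,l$ then pass through one point of $M$. The resulting wall $T$ is common to the three manifolds $B_{F_1},B_{F_2},B_{F_3}$ of a triangle.

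On the two sides of $T$, the three strands are reconnected by the two different 3-cycles. Denote the corresponding chains in $Q_\pi$ by $T_+$ and $T_-$.

For $F_1$, let $t_i,t_j,t_j',t_l$ be the positions of the marked points, and let $u=t_j'-t_j$. The orientation contains the factor
$$dt_i\,dt_j\,dt_j'\,dt_l=du\,dt_i\,dt_j\,dt_l.$$
A cyclic permutation of $i,j,l$ preserves $dt_i\,dt_j\,dt_l$. It also preserves the coorientation of the small diagonal of $M^3$, and the 3-cycle seen from the side $u>0$. Therefore the chambers of each $B_{F_m}$ contribute the same boundary $\pm(T_+-T_-)$.

A *weight* $w$ is a collection of locally constant functions $w_F$ on the manifolds $B_F$, changing sign when an edge is reversed. We call it *admissible* if
$$w_{F_1}+w_{F_2}+w_{F_3}=0\quad\text{on every wall.}$$
For an admissible weight, the weighted sum of chambers is a cycle in each $Q_\pi$. It defines a class $z_\pi(w)\in\mathcal H^{\otimes\pi}$. Let $z(w)\in S(\mathcal H)$ be the sum of the images of these classes. We also allow coefficients in $\mathbb Q[\hbar]$.

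**Step 4: brackets.** Let $w$ be admissible and supported on forests with partition $\pi$. Let $P$ be a multilinear Poisson polynomial whose variables are indexed by $\pi$. Write $P(F)$ for the result of substituting the trees of $F$ in $P$, and put
$$(Pw)_G=\sum_{F\subset G}c_G(P(F))\,w_F.$$
Here $w_F$ is pulled back along the forgetful map $B_G\to B_F$. We claim that $Pw$ is admissible and that
$$z(Pw)=P\big(z_\pi(w)\big).\tag{2}$$
By iteration, it suffices to consider one bracket of two blocks $A,A'$, keeping the other blocks as tensor factors.

Consider a triangle on $i,j,l$. If all three vertices lie in one block, admissibility follows from that of $w$. If two lie in one of $A,A'$ and the third in the other, one weight is zero and the other two cancel, as in Lemma 3.1. In all remaining cases the three weights vanish.

The reconnected circle of $A$ is the union of the arcs of the circles $i\in A$, and likewise for $A'$. By genericity, the intersection that defines the string bracket is transverse on every face. It is the union of the chambers of the manifolds $B_{F\sqcup(i\to j)}$, for $i\in A$ and $j\in A'$, with weights $w_F$ and the orientations of Step 1. Concatenation is reconnection at the new edge. This proves (2).

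**Step 5: definition of $Z$.** At a point $y\in B_F$, the two strands of each edge have different heights. Since $F$ has no cycles, there is a total order $\sigma$ that puts the higher strand first on every edge. Define
$$w_F(y)=c_F(\Pi_\sigma),\qquad Z=z(w).\tag{3}$$
By Lemma 3.2, $w_F$ is well defined and locally constant.

On a wall the three strands have distinct heights. The only cycle of $F_1\cup F_2\cup F_3$ is the triangle, and the heights order it transitively. One order $\sigma$ therefore serves all three forests, and Lemma 3.1 gives admissibility.

The same construction over a generic bordism shows that $Z$ is a bordism invariant. For a family pulled back to $B\times B'$, the cycle is multiplied by $B'$ and its map factors through the projection. It therefore vanishes if $\dim B'>0$. The construction does not depend on the labelling of the strings. Thus $Z$ is defined on $\mathcal A$, and it is evidently natural.

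Each edge lowers the dimension by $d-2$ and contributes one factor $\hbar$. The forest without edges has weight one. Hence $Z$ preserves degrees and $Z\equiv{\rm pr}\pmod\hbar$.

**Step 6: multiplicativity.** Stack a family $L$, indexed by $V$, above a family $L'$, indexed by $V'$. By Step 1 we may assume that the product family is generic. Let $w,w'$ be the weights (3) of the two factors. Let $P_{\pi,\pi'}$ be the Poisson polynomial for the $*$-product of monomials indexed by $\pi$ and $\pi'$. By (2),
$$Z(L)*Z(L')=z\Big(\sum_{\pi,\pi'}P_{\pi,\pi'}(w_\pi\times w'_{\pi'})\Big).$$
At a point of $(B\times B')_G$, choose orders $\sigma$ on $V$ and $\sigma'$ on $V'$ that respect the heights on the edges of $G$ inside these sets. The weight on the right is
$$\sum_{F,F'}c_F(\Pi_\sigma)\,c_{F'}(\Pi_{\sigma'})\,c_G\big(P_{\pi(F),\pi(F')}(F\sqcup F')\big)=c_G(\Pi_\sigma*\Pi_{\sigma'})=c_G(\Pi_{\sigma\sigma'}).$$
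Here $\sigma\sigma'$ is the concatenated order. Since $L$ lies above $L'$, it respects the heights on all edges of $G$. We have recovered the weight (3) of the stacked family, so $Z(LL')=Z(L)*Z(L')$.

Finally, ${\rm Lk}_1\to LM$ is an equivariant weak equivalence, and $Z$ equals ${\rm pr}$ on single strings. The image of $Z$ thus contains $\mathcal H$, which generates $U_\hbar(\mathcal H)$ over $\mathbb Q[\hbar]$. This proves Theorem 1. $\square$

## 5 The triple-point anomaly

In this section we define $\tau$ and prove Theorem 2. We use Čech cohomology. For a compact space $\bar Y$ and an open subset $Y$, it gives $H^*(\bar Y,\bar Y\setminus Y)=H^*_c(Y)$.

### 5.1 Integration over triple points

Let $D_3\subset\Lambda_3$ be the subspace where at least one loop is constant. By Appendix A, a class that vanishes on each of the three pieces of $D_3$ has a unique lift to $H^*(\Lambda_3,D_3)$. We denote the lift by the same letter.

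Let $g:N\times S^1\to M$ be a smooth family of parametrized loops, with $N$ closed and oriented. Put
$$\bar Y=\{(z,s,t):0\le s\le t\le1,\ g(z,0)=g(z,s)=g(z,t)\}.$$
Let $Y$ be the part where all the inequalities are strict. By the multijet transversality theorem, $Y$ is an oriented manifold of dimension $\dim N+2-2d$ for generic $g$.

Cutting the loop at $0,s,t$ gives a map $(\bar Y,\bar Y\setminus Y)\to(\Lambda_3,D_3)$. A relative class $\beta$ thus pulls back to $H_c^*(Y)$, and we define
$$\langle\tau\beta,[N]\rangle=\int_Y\beta.\tag{4}$$
By Stokes' theorem this is a bordism invariant. It vanishes on families pulled back from a base of smaller dimension. Hence it defines $\tau\beta\in H^*(LM)$.

For $x\in H^{\rm even}(M)$, pulled back by the base point, we have
$$\tau(x\beta)=x\,\tau\beta.\tag{5}$$
Indeed, a nonzero multiple of the pullback of $x$ to $N$ is dual to an oriented submanifold. Take it transverse to $Y\to N$ and apply (4) to it.

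### 5.2 Proof of Theorem 2

**Step 1: a class for two interlaced crossings.** Let $\mathcal X$ be the space of quadruples of paths $(a_1,a_2,a_3,a_4)$, where $a_1,a_3$ run from a point $p$ to a point $p'$, and $a_2,a_4$ run back. Both points are free. Let $\rho$ be the cyclic shift of the four paths, and let $D\subset\mathcal X$ be the subspace where at least two paths are constant.

The map $\iota(\ell_1,\ell_2,\ell_3)=(\ell_1,\ell_2,\ell_3,{\rm const})$ is a homotopy equivalence $\Lambda_3\to\mathcal X$. Sliding $p'$ along $a_4$ gives the inverse
$$(a_1,a_2,a_3,a_4)\longmapsto(a_1a_4,\ a_4^{-1}a_2,\ a_3a_4).$$
Comparison with (1) shows that $\rho\iota\simeq\iota\varphi$. A balanced class $\beta$ therefore corresponds to a $\rho$-invariant class on $\mathcal X$.

Each of the six pieces of $D$ is carried by a power of $\rho$ to a piece of $\iota(D_3)$. The class thus vanishes on each piece, and by Appendix A it vanishes on $D$. Lift it to $H^*(\mathcal X,D)$ and average over $\rho$. We obtain a $\rho$-invariant relative class $\tilde\beta$. By uniqueness of lifts on $\Lambda_3$, the class $\iota^*\tilde\beta$ is the relative class $\beta$, and it is $\theta$-invariant.

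**Step 2: the manifold of interlaced crossings.** By linearity we may assume that $a$ is represented by a family of knots $(\gamma,h):E\to M\times I$ over $B$. Then $\mathsf ma$ is represented by $N=E$. The manifold $Y$ in (4) consists of cyclically ordered triples of distinct points in a fibre that have the same image under $\gamma$.

Let $\bar X$ consist of cyclically ordered quadruples $(t_1,t_2,t_3,t_4)$ in a fibre, with four gaps $\ge0$ of sum one, such that
$$\gamma(t_1)=\gamma(t_3),\qquad\gamma(t_2)=\gamma(t_4).$$
Let $X$ be the part where at most one gap is zero. Cutting at the four points gives a map $(\bar X,\bar X\setminus X)\to(\mathcal X,D)$. Hence $\tilde\beta$ pulls back to $H^*_c(X)$.

After a small perturbation of $\gamma$, which preserves imbeddedness, multijet transversality makes $X$ an oriented manifold with boundary. The boundary has four faces, one for each gap. The face $t_4=t_1$ is $Y$, and $\tilde\beta$ restricts to $\beta$ on it.

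On $X$ we have $t_1\ne t_3$ and $t_2\ne t_4$. Since the strings are imbedded, the function
$$\varepsilon={\rm sgn}\big(h(t_1)-h(t_3)\big)\,{\rm sgn}\big(h(t_2)-h(t_4)\big)$$
takes the values $\pm1$ and is locally constant.

**Step 3: Stokes' theorem.** The cyclic shift of the four points reverses $dt_1\,dt_2\,dt_3\,dt_4$. It preserves the coorientation of the two diagonals, because $d$ is even. It thus reverses the orientation of $X$. It also changes the sign of $\varepsilon$ and preserves $\tilde\beta$.

The four faces therefore contribute equally to $\int_{\partial X}\varepsilon\tilde\beta=0$. We conclude that
$$\int_Y\varepsilon\beta=0.\tag{6}$$

On $Y$, the sign $\varepsilon$ is $+1$ if $h(t_1)$ is the middle one of the three heights, and $-1$ otherwise. The cyclic shift $\theta$ of the three points hence satisfies
$$\varepsilon+\theta^*\varepsilon+\theta^{*2}\varepsilon=-1.$$
It preserves both the orientation of $Y$ and the class $\beta$. Adding the three shifts of (6) gives $\int_Y\beta=0$. This is the assertion of Theorem 2. $\square$

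## 6 A peculiarity of spheres and projective spaces

In this section we prove Theorem 3(a). Let $M$ be closed and simply connected with $H^*(M)=\mathbb Q[x]/(x^{n+1})$. The degree $r$ of $x$ is even and $d=nr$. Put $q=d+r-2$.

**Step 1: the loop space.** The minimal model of $M$ is $\wedge(x,y)$, with $dy=x^{n+1}$. By [23, 24], $LM$ has the model $\wedge(x,y,\xi,\eta)$, where
$$|\xi|=r-1,\qquad|\eta|=q,\qquad d\xi=0,\qquad d\eta=-(n+1)x^n\xi.$$
The rotation operator $\Delta$ is induced by the derivation that sends $x\mapsto\xi$, $y\mapsto\eta$ and kills $\xi,\eta$.

Replacing $\wedge(x,y)$ by $H^*(M)$, one finds that $\tilde H^*(LM)$ has the basis
$$x^j\eta^K,\qquad x^{j-1}\xi\eta^K\qquad(1\le j\le n,\ K\ge0).$$
In the full model the first class is represented by $x^j\eta^K+K(n+1)x^{j-1}y\xi\eta^{K-1}$. Therefore
$$\Delta(x^j\eta^K)=\big(j+K(n+1)\big)\,x^{j-1}\xi\eta^K.$$
Dually, $\Delta$ is exact on $\tilde H_*(LM)$, and its image is the even part.

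Consider the Gysin sequence
$$\tilde H_i(LM)\xrightarrow{\mathsf e}\bar{\mathcal H}_i\to\bar{\mathcal H}_{i-2}\xrightarrow{\mathsf m}\tilde H_{i-1}(LM),$$
in which $\mathsf{me}=\Delta$ and $\mathsf{em}=0$. If $\mathsf m$ is injective in degree $i-2$, then $\mathsf e$ is onto in degree $i$. Exactness of $\Delta$ then shows that $\mathsf m$ is injective in degree $i$. By induction,
$$\mathsf m:\bar{\mathcal H}\xrightarrow{\ \cong\ }\tilde H_{\rm even}(LM).\tag{7}$$
In particular $\bar{\mathcal H}$ is infinite-dimensional and concentrated in odd degrees. Since $q>(n-1)r$, the classes $x^j\eta^K$ have pairwise distinct degrees.

**Step 2: balanced classes.** The fibre product $\Lambda_3$ has the model $H^*(M)\otimes\wedge(\xi_i,\eta_i:i=1,2,3)$. For $k\ge0$ put
$$\beta_k^\circ=(\xi_1\xi_2\eta_3+\xi_2\xi_3\eta_1+\xi_3\xi_1\eta_2)(\eta_1+\eta_2+\eta_3)^k,\qquad\beta_k=x\beta_k^\circ.$$
Since $x^{n+1}=0$, the element $\beta_k$ is a cocycle. It is $\theta$-invariant. It vanishes when the $i$-th loop is constant, that is, when $\xi_i=\eta_i=0$.

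The map $\varphi$ covers the identity of $M$. It is thus represented by an $H^*(M)$-algebra endomorphism of the model. Its linear part is determined by the action on $\pi_*(\Omega M)^3$, which has the matrix
$$(u_{ij})=\begin{pmatrix}1&1&0\\-1&0&1\\1&0&0\end{pmatrix}.$$
For degree reasons,
$$\varphi^*\xi_i=\sum_ju_{ij}\xi_j,\qquad\varphi^*\eta_i=\sum_ju_{ij}\eta_j+R_i,$$
where $R_i$ is a polynomial of degree $q$ in $x$ and the $\xi$'s.

A term of $R_i$ without $\xi$'s has degree $q\ge d$, so it is killed by $x$. Every other term contains two $\xi$'s. It is killed by the two $\xi$'s already present in $\beta_k$, since there are only three of them. Thus the $R_i$ do not contribute to $\varphi^*\beta_k$.

The first factor of $\beta_k^\circ$ is multiplied by $\det(u_{ij})=1$. The second is preserved because each column has sum one. Hence $\beta_k$ is balanced, and so is $x^{j-1}\beta_k$.

By degrees, $\tau\beta_k=C_k\,x\eta^{K}$ for a rational number $C_k$, where $K=k+3$. The next four steps show that
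$$C_k\neq0.\tag{8}$$
They are close in spirit to the computation of the based loop coproduct in [25, §2].

**Step 3: reduction to based loops.** Choose a generic family $N$ of dimension $d+Kq$ with $\langle x^n\eta^K,[N]\rangle\ne0$. Let $o$ be a regular value of the base point maps $N\to M$ and $Y\to M$, with fibres $N_o$ and $Y_o$.

The class $x^n$ is a nonzero multiple of the dual of $o$. Thus $x^n\beta_k^\circ$ is a nonzero multiple of the Gysin image of $\beta_k^\circ\in H^*((\Omega M)^3)$. By uniqueness of lifts, the same holds for the relative classes. Using (5), we see that (8) is equivalent to
$$J(N_o):=\int_{Y_o}\beta_k^\circ\ne0.$$
Moreover $\langle\eta^K,[N_o]\rangle\neq0$. Since $H^*(\Omega M)=\wedge(\xi,\eta)$, the class $[N_o]$ spans $H_{Kq}(\Omega M)$.

**Step 4: separating the three points.** Let $\chi:M\to M$ be a smooth map that collapses a small ball $U$ about $o$ to $o$ and is homotopic to the identity relative to $o$. For a smooth based family $g$ and points $p,p'\in U$, put
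$$Y_{p,p'}=\{(z,s,t):0<s<t<1,\ g(z,s)=p,\ g(z,t)=p'\}.$$
Cut at $s,t$ and apply $\chi$. This gives three based loops. One of them is constant whenever one of the inequalities becomes an equality. Hence $\int_{Y_{p,p'}}\beta_k^\circ$ is defined for every regular pair $(p,p')$.

Stokes' theorem along a generic path in $U\times U$ shows that the integral does not depend on the pair. As in Section 5.1, it depends only on the homology class of the family. For $p=p'=o$ it equals $J$. We may therefore compute $J$ on any nonzero class of $H_{Kq}(\Omega M)$, with $o,p,p'$ distinct. Then $Y_{p,p'}$ is a closed manifold.

**Step 5: the computation.** Choose $v\in\pi_q(\Omega M)$ with $b=\langle\eta,v\rangle\ne0$. Represent it by a smooth map $f:S^q\times[0,1]\to M$ that equals $o$ near both ends. Concatenating $K$ copies gives a family over $(S^q)^K$, on which $\eta^K$ has the value $K!\,b^K\neq0$.

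The sets $W=f^{-1}(p)$ and $W'=f^{-1}(p')$ are closed oriented manifolds of dimension $r-1$. Let $\alpha\in H^{r-1}(W)$ be the pullback of $\xi$ by the initial part of the loop, composed with $\chi$. The final part gives $-\alpha$, because $\xi$ is additive under concatenation and $H^{r-1}(S^q)=0$. Define $\alpha'$ on $W'$ in the same way, and put
$$\kappa=\int_W\alpha,\qquad\kappa'=\int_{W'}\alpha'.$$

Suppose that the passages through $p$ and $p'$ occur in the factors $i\le j$.

If $i=j$, the corresponding part of $Y_{p,p'}$ is the product of $(S^q)^{K-1}$ with a manifold of dimension $r-d\le0$. The middle loop is locally constant on it, so $\beta_k^\circ$ vanishes there.

If $i<j$, the corresponding part is $(S^q)^{K-2}\times W\times W'$. On it,
$$\xi_1=\alpha,\qquad\xi_2=\alpha'-\alpha,\qquad\xi_3=-\alpha'.$$
Each of $\xi_1\xi_2$, $\xi_2\xi_3$, $\xi_3\xi_1$ then equals $\alpha\alpha'$, and so
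$$\beta_k^\circ=\alpha\alpha'(\eta_1+\eta_2+\eta_3)^{K-2}.$$
The class $\alpha\alpha'$ has top degree on $W\times W'$. On $(S^q)^{K-2}$, the sum of the $\eta$'s is $b$ times the sum of the $K-2$ standard generators.

Since $q$ is even, the orientation sign is the same for all pairs $i<j$. Therefore
$$J=\pm\binom K2(K-2)!\,b^{K-2}\,\kappa\kappa'.$$

**Step 6: $\kappa$ is a Hopf invariant.** Let $\omega$ be the pullback by $\chi$ of a closed form representing $x$. It vanishes on $U$. Up to sign, $\alpha$ is represented by the primitive of $f^*\omega$ obtained by integrating from $0$ to $t$.

Let $\bar f:S^{q+1}\to M$ be the map induced by $f$ on the suspension, and let $d\mu=\bar f^*\omega$. Since $H^{r-1}(S^q)=0$, the two primitives differ by an exact form on $S^q\times(0,1)$. If $\nu$ is a $d$-form of integral one supported near $p$, we obtain
$$\kappa=\pm\int_{S^{q+1}}\mu\wedge\bar f^*\nu.$$
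Write $\omega^n=\lambda\nu+d\zeta$, with $\lambda\ne0$. We have $\omega\wedge\zeta=0$ for dimension reasons. Hence
$$\lambda\kappa=\pm\int_{S^{q+1}}\mu\wedge(d\mu)^n.$$
The minimal model maps to forms by $x\mapsto\omega$, $y\mapsto0$. By the Whitehead–Sullivan formula for homotopy periods [20, §11], the last integral is, up to sign, the value of $y$ on $[\bar f]$. This value is $\pm b\ne0$. Thus $\kappa\ne0$, and likewise $\kappa'\ne0$. This proves (8).

**Step 7: conclusion.** By (5), (8) and Theorem 2, the space $\mathsf m\bar{\mathcal E}$ is annihilated by $x^j\eta^K$ for all $1\le j\le n$ and $K\ge3$. Only $3n$ even basis classes remain. By (7), $\dim\bar{\mathcal E}\le3n$. $\square$

## 7 Strings that can be imbedded

In this section we prove Theorem 3(b), and then turn to non-compact manifolds.

**Lemma 7.1.** *For $p\ne o$, the image of $H_*(\Omega_o(M\setminus p))$ in $\mathcal H$ lies in $\mathcal E$.*

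*Proof.* Identify $I$ with $\mathbb R$. Let $g(z,t)$ be a smooth family of based loops missing $p$, constant near $t=0,1$. The graphs $t\mapsto(g(z,t),t)$ are imbedded arcs.

Close them up by one fixed imbedded arc. It leaves $(o,1)$ upwards, moves over to $p$, descends through $p\times[0,1]$, and returns to $(o,0)$ from below, retracing its projection. This gives a family of knots whose projection is freely homotopic to $g$. $\square$

*Proof of Theorem 3(b).* Halperin and Lemaire [11, Theorem 5.1] proved that $\pi_*(M\setminus p)\otimes\mathbb Q\to\pi_*(M)\otimes\mathbb Q$ is onto if $M$ is closed and simply connected and $H^*(M)$ needs at least two generators. By the Milnor–Moore theorem [6], the map $H_*(\Omega(M\setminus p))\to H_*(\Omega M)$ is then onto. Lemma 7.1 gives the first assertion.

For the second we use cocycles of the type introduced in [24]. The minimal model $\wedge V$ of $M$ has an odd generator, since otherwise $H^*(M)$ would be a polynomial algebra. Let $y$ be an odd generator of least degree, and let $x_1,\dots,x_m$ be the generators of smaller degree. They are even and closed, and $dy$ is a polynomial in them.

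By [23], the equivariant cohomology of $LM$ is computed by $(\mathbb Q[u]\otimes\wedge(V\oplus sV),\,d+us)$, where $ds=-sd$. The elements
$$sx_1\cdots sx_m\,(sy)^k,\qquad k\ge1,$$
are killed by $s$. They are also killed by $d$, because each term of $d(sy)$ contains one of the odd elements $sx_i$. They vanish on the strings at one point and restrict to nonzero classes in $H^*(\Omega M)=\wedge(sV)$. Hence $H_*(\Omega M)$ has infinite-dimensional image in $\bar{\mathcal H}$. $\square$

**Proposition 7.2.** *Let $M$ be non-compact and homotopy equivalent to a wedge of spheres of dimensions $\ge2$. Then $\bar{\mathcal E}=\bar{\mathcal H}$, and $Z$ maps $\mathcal A^{\rm imb}[\hbar]$ onto $U_\hbar(\bar{\mathcal H})$.*

*Proof.* String homology is the cyclic homology of the chain algebra of $\Omega M$ [8]. Here this algebra is quasi-isomorphic to a graded tensor algebra with zero differential. The reduced cyclic homology of a tensor algebra is spanned by cyclic words [16, §3.1]. Thus $H_*(\Omega M)\to\bar{\mathcal H}$ is onto. Every compact family misses a point of $M$, so Lemma 7.1 applies. $\square$

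This covers, for example, every punctured closed simply connected 4-manifold. However, neither non-compactness nor a second generator of cohomology is enough to remove the anomaly.

**Proposition 7.3.** *Let $M$ be the total space of $\mathcal O(1)\to\mathbb{CP}^n$, or its projective completion, with $n\ge3$. Then $\mathcal E$ has infinite codimension in $\mathcal H$.*

*Proof.* Pull back $\beta_k$ along $M\to\mathbb{CP}^n$. The result is balanced. Take a generic family $N$ of loops in the zero section, with triple-point manifold $Y$. Push it into $M$ by a generic section of the pulled-back line bundle.

The triple points that survive form the zero set of a transverse section of $\mathcal O(1)^{\oplus2}$ over $Y$. The integral (4) in $M$ is therefore
$$\pm\int_Yx^2\beta_k=\pm C_k\langle x^3\eta^{k+3},[N]\rangle.$$
Since $n\ge3$, the class $x^3\eta^{k+3}$ is nonzero. By (7), it pairs nontrivially with $\mathsf ma$ for some string class $a$ of $\mathbb{CP}^n$. By Theorem 2, the image of $a$ in $\mathcal H$ is not in $\mathcal E$. This happens for every $k$, hence in infinitely many degrees. $\square$

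## 8 Outlook

In this section we list three questions that our results leave open.

**The exact image.** We do not claim that the bound $3n$ is sharp, and we have not determined $\mathcal E$ for a general manifold. Balanced classes were required to vanish on constant loops so that cusps and self-tangencies could be ignored. Including these strata may give further obstructions in low degrees.

**Gauge groups of finite rank.** Theorem 1 quantizes $S(\mathcal H)$, and Theorem 3 concerns its generation by knots. Neither decides whether the cohomology of the observables for a fixed gauge group has a flat deformation. It would be interesting to locate the triple-point anomaly in the derived quantizations of [2, 7].

**Odd dimensions.** The counterpart of Theorem 3 for odd $d$ is not treated here. The classes of Section 6 use the anticommutativity of the $\xi_i$, and so a different construction is needed for odd spheres.

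## Appendix A Constant loops in fibre products

In this appendix we prove the two cohomological facts used in Section 5.

Let $\Lambda_m$ be the space of $m$ loops with a common base point. For $S\subset\{1,\dots,m\}$, let $\Lambda_S$ be the subspace where the loops outside $S$ are constant. For a nonempty collection $\mathcal K$ of such sets, closed under taking subsets, put $P_{\mathcal K}=\bigcup_{S\in\mathcal K}\Lambda_S$.

**Lemma A.1.** *The map $H^*(\Lambda_m)\to H^*(P_{\mathcal K})$ is surjective, and the map $H^*(P_{\mathcal K})\to\prod_{S\in\mathcal K}H^*(\Lambda_S)$ is injective.*

*Proof.* Let $e_i$ replace the $i$-th loop by the constant loop. These maps are commuting idempotents and preserve every $P_{\mathcal K}$. Cohomology thus splits into summands $H^*(P_{\mathcal K})_R$, on which $e_i^*$ is zero for $i\in R$ and the identity for $i\notin R$.

If $R\in\mathcal K$, then $\prod_{i\notin R}e_i$ retracts $P_{\mathcal K}$ onto $\Lambda_R$. Restriction therefore identifies the $R$-summand with $H^*(\Lambda_R)_R$. The same holds for $\Lambda_m$.

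If $R\notin\mathcal K$, the $R$-summand vanishes. For a single $\Lambda_S$ this holds because $e_i$ is the identity for $i\in R\setminus S$. The general case follows from the Mayer–Vietoris sequence, by induction on the size of $\mathcal K$, removing one maximal member at a time.

Both assertions now follow summand by summand. $\square$

In Section 5 the lemma is applied to $D_3\subset\Lambda_3$ and to $D\subset\Lambda_4\subset\mathcal X$. In both cases $\mathcal K$ consists of the sets with at most two elements.
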